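\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\B}{{\mathcal B}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Br}{{\bf Br}}
\newcommand{\OS}{{\bf OS}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\coev}{{\rm coev}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\qin}{q^{-1}}
\newcommand{\cR}{\check R}
\newcommand{\U}{{\rm U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Proof}{\noindent{\it Proof.}\ \ }
\newcommand{\qed}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

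\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{\Large\bf Classification of quantum analogs\\ of the Brauer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the quantum analogs of the Brauer category which contain the
Iwahori--Hecke algebras. There are exactly three families: the two-parameter
family of Molev and Wenzl, Liu's Yang--Baxter planar algebra, and the periplectic
$q$-Brauer category. The last two are realized by a single $R$-matrix on a space of
dimension $\infty|\infty$. We deduce that a module category over quantum $\gl_n$ with
orthogonal or symplectic branching rules is unique, at roots of unity as well. We also
determine Molev's algebra $\B_l(z,q)$ for $q^8\ne1$: it has dimension $(2l-1)!!$ unless
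$z^2q^2=-1$, in which case it is infinite-dimensional for $l\geq4$.
\end{abstract}

\section{Introduction}\label{sec:int}

The centralizer of $O(n)$ in $(\C^n)^{\ot l}$ is a quotient of the Brauer
algebra~\cite{br}, and the inclusion $O(n)\subset GL(n)$ corresponds to the inclusion of
$\C[\Sym_l]$ into that algebra. The deformation of Birman and Wenzl~\cite{bw} and
Murakami~\cite{mu} loses this inclusion: the Iwahori--Hecke algebra $\Hc_l$, which
governs the centralizer of $\U_q(\gl_n)$~\cite{ji}, does not sit naturally inside it.
Molev~\cite{mo} proposed a deformation which retains it. His algebra $\B_l(z,q)$ is given
by generators and relations, and for $z=q^n$ it acts on the tensor space commuting with
the coideal subalgebra $\U'_q(\oa_n)$ of Gavrilik and Klimyk~\cite{gk} and
Noumi~\cite{no}. Its dimension was not found in \cite{mo}, and to our knowledge has
remained unknown. Wenzl~\cite{w2} changed the last relation, obtained an algebra of
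dimension $(2l-1)!!=1\cdot3\cdots(2l-1)$, and used it to construct subfactors~\cite{w3}.
The corresponding category was developed by Sartori and Tubbenhauer~\cite{st} and by
Salmasian, Savage and Shen~\cite{sss}.

Two more algebras of dimension $(2l-1)!!$ containing $\Hc_l$ have appeared since, for
unrelated reasons. Liu~\cite{liu} discovered one while classifying Yang--Baxter relation
planar algebras; it is related to the conformal embeddings of $SU(n)$ at the levels
$n\pm2$. Ahmed, Grantcharov and Guay~\cite{agg} found the other as a centralizer of the
periplectic quantum supergroup; see also Rui and Song~\cite{rs}.

One would like to know all such deformations. Liu's theorem and Barbier's classification
of categories of Brauer type~\cite{ba} concern monoidal categories, and they do not
cover the Molev--Wenzl family, which is only a module category. Wenzl
\cite[Section~2.2]{w2} remarked, omitting the proof, that his last relation is forced by
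the branching rules of $O(n)$ together with a condition on traces.

In this paper we show that the three known examples are the only ones
(Theorem~\ref{thm:class}). No monoidal structure, trace or semisimplicity is assumed, and
$q$ is any nonzero complex number with $q^4\ne1$. The reason is that two caps must either
commute or anticommute, in a suitable sense, and that they can anticommute only on the
curves $z^2q^2=-1$ and $z^2=1$.

We construct the three families uniformly by tensor representations
(Theorem~\ref{thm:rep}). Their existence is known from the papers cited above, but the
representation of Liu's algebra appears to be new. It uses the same $R$-matrix and the
same cap as the periplectic family. Only the cup is different, and it exists because in
dimension $\infty|\infty$ the quantum trace acquires a free parameter. Edie-Michell and
Snyder~\cite{es} observed a parallel resemblance between another family of conformal
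embeddings and the queer supergroup.

We then consider arbitrary module categories over the HOMFLYPT category in which the
vector representation becomes self-dual. For generic parameters $(2l-1)!!$ is the least
possible dimension of their endomorphism algebras, and only the Molev--Wenzl and Liu
families attain it (Theorem~\ref{thm:min}). For quantum $\gl_n$ we prove that the
branching rules of $O(n)$ or $Sp(n)$ determine the module category
(Theorem~\ref{thm:rec}). This is an analog for module categories of the reconstruction
theorems of Kazhdan and Wenzl~\cite{kw} and Tuba and Wenzl~\cite{tw}. At roots of unity it
holds for all $n\geq2$ and all levels $k\geq2$; compare the work of Edie-Michell and
Gannon~\cite{eg} on module categories for $SU(n)_k$.

Finally, we determine $\B_l(z,q)$ when $q^8\ne1$ (Theorem~\ref{thm:molev}). It coincides
with Wenzl's algebra except on the curve $z^2q^2=-1$, where Liu's family lives. There
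Molev's last relation is vacuous and the algebra is infinite-dimensional for $l\geq4$.

\section{Quantum Brauer categories}\label{sec:cat}

Let $q$ be a nonzero complex number with $q^4\ne1$, and put $t=q-\qin$. The algebra
$\Hc_l$ is generated by $\si_1,\dots,\si_{l-1}$ subject to the braid relations and
$\si_i^2=t\si_i+1$. The eigenvalues $q$ and $-\qin$ of $\si_i$ are distinct, and $\Hc_l$
does not change if $q$ is replaced by $-\qin$. We write $T_w$ for the standard basis and
$*$ for the anti-automorphism fixing all $\si_i$. We shall constantly use the elements
\begin{equation}\label{taur}
\tau=\si_2\si_1\si_3\si_2,\qquad r_\ve=\si_2\si_1-\ve\,\si_2^{\ve}\si_3^{\ve},
\qquad \ve=\pm1.
\end{equation}
They satisfy $\tau^*=\tau$, $\tau\si_1=\si_3\tau$, $\tau\si_3=\si_1\tau$ and
\[
r_+=\si_2(\si_1-\si_3),\qquad r_-=(1+\tau)\,\si_2^{-1}\si_3^{-1}.
\]

By a {\it Hecke tower\/} we mean a linear category with objects $0,1,2,\dots$, equipped
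with a linear functor $x\mapsto x\ot1$ taking $a$ to $a+1$ and with homomorphisms
$\Hc_a\to\End(a)$, such that $\si_i\ot1=\si_i$ and
\[
\si_{b+1}\,(x\ot1\ot1)=(x\ot1\ot1)\,\si_{a+1}\qquad\text{for all}\quad x:a\to b.
\]
In other words, it is a module category over the monoidal category formed by the Hecke
algebras. We usually omit the factors $\ot1$, and $xy$ means that $y$ is applied first.
Thus a {\it cap\/} $c:2\to0$ always closes the first two strands, a {\it cup\/}
$u:0\to2$ creates the first two strands, and
\[
\si_i\,c=c\,\si_{i+2},\qquad u\,\si_i=\si_{i+2}\,u.
\]

\begin{defin}\label{def:qbc}
A {\rm quantum Brauer category} is a Hecke tower containing a cap $c$ and a cup $u$ such
that

{\rm(i)} $\Hom(a,b)$ is the sum of the subspaces $\Hc_b\,u^ic^j\,\Hc_a$ with
$a-2j=b-2i\geq0$, and has dimension $(a+b-1)!!$ whenever $a+b$ is even;

{\rm(ii)} $c\,\si_2\,u\ne0$ and $c\,\si_2^{-1}u\ne0$.
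\end{defin}

Condition (i) says that the Brauer diagrams lift to a basis. Condition (ii) says that a
strand with a curl does not vanish. Both hold for the classical Brauer category.

The spaces $\Hom(a,b)$ with $a+b=0$ or $2$ are one-dimensional. Replacing $q$ by $-\qin$
if necessary and rescaling $u$, we may therefore assume that
\begin{equation}\label{R1}
c\,\si_1=q\,c,\qquad \si_1u=\be\,u,\qquad c\,\si_2^{\pm1}u=z^{\pm1},\qquad
c\,u=\de=\frac{z-z^{-1}}{t},
\end{equation}
where $\be\in\{q,-\qin\}$, and the nonzero number $z$ is determined up to sign. Put
\[
f_+=uc+tzq\,(\si_1+\qin),\qquad f_-=-uc.
\]

\begin{defin}\label{def:br}
Call a pair $(\ve,z)$ {\rm admissible} if the number $\be$ defined by
$\be z=\ve(zq)^{\ve}$ is equal to $q$ or $-\qin$. For such a pair let $\Br^\ve(z,q)$ be the
Hecke tower generated by $c$ and $u$ subject to \eqref{R1} and
\begin{gather}
c^2\,r_\ve=0,\qquad r_\ve^*\,u^2=0,\label{R2}\\
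c\,\tau\,u=f_\ve.\label{R3}
\end{gather}
\end{defin}

There are three families of admissible pairs:
\begin{equation}\label{three}
\begin{array}{llll}
{\rm(W)}\quad&\ve=1,\quad&\be=q,\quad&z\ \text{arbitrary};\\
{\rm(L)}&\ve=-1,\quad&\be=q,&z^2q^2=-1;\\
{\rm(P)}&\ve=-1,&\be=-\qin,\quad&z^2=1.
\end{array}
\end{equation}
For $\ve=-1$ the relations \eqref{R2} read $c^2\tau=-c^2$ and $\tau u^2=-u^2$.

The {\it mirror image\/} of an argument is obtained by reversing all products and
interchanging $c$ with $u$ and $q$ with $\be$.

\begin{lem}\label{lem:four}
Let $x$ be a vector of a right $\Hc_4$-module such that $x\si_1=x\si_3=qx$.

{\rm(i)} We have $x(1+\tau)\,r_+=0$.

{\rm(ii)} If $x\,r_+=0$ then $x\si_2\si_1\si_3=x\si_2+t\,x\si_2\si_3$ and
$x\tau=x+t\,x\si_2+tq\,x\si_2\si_3$.

{\rm(iii)} If $\dim x\Hc_4\leq3$ then $x\,r_+=0$ or $x\,r_-=0$.
\end{lem}

\Proof (i) We have $x(1+\tau)\si_2=t\,x\tau+x\si_2(1+\si_1\si_3)$. Both $x\tau$ and
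$1+\si_1\si_3$ are annihilated by right multiplication by $\si_1-\si_3$.

(ii) Multiply $x\si_2\si_1=x\si_2\si_3$ by $\si_3$ and then by $\si_2$, and use
$x\si_2\si_3\si_2=q\,x\si_2\si_3$.

(iii) Decompose $N=x\Hc_4$ into the joint eigenspaces $N_{\pm\pm}$ of $\si_1$ and $\si_3$,
where $+$ stands for $q$ and $-$ for $-\qin$. The invertible operator $\tau$ preserves
$N_{++}$ and interchanges $N_{+-}$ and $N_{-+}$. If $x\,r_+\ne0$, then $v=x\si_2$ has a
nonzero component in $N_{+-}\oplus N_{-+}$. Both of these spaces are then nonzero, so
$N_{++}=\C x$ and $x\tau=\la x$ for some $\la$. Multiplying by $\si_2^{-1}$ we get
$v\si_1\si_3=\la(v-tx)$. Since $\si_1\si_3=-1$ on $N_{+-}\oplus N_{-+}$, we find that
$\la=-1$. \qed

\begin{lem}\label{lem:five}
In any Hecke tower the relations \eqref{R1} imply
\begin{align}
c^2\,r_\ve\,u&=\big(\be z-\ve(zq)^\ve\big)\,c,\label{id1}\\
c^2\,r_\ve\,\si_4\si_3\si_2\,u&=c\,\si_2\,(c\tau u-f_\ve).\label{id2}
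\end{align}
If $\ve=-1$ or $\be=q$, they also imply
\begin{equation}\label{id3}
c\,\si_2\si_3\si_4\,r_\ve^*\,u^2=(c\tau u-f_\ve)\,\si_2\,u.
\end{equation}
\end{lem}

\Proof We have $c^2\si_2\si_1u=\be z\,c$ and
$c^2\si_2^\ve\si_3^\ve u=z^\ve c\,\si_1^\ve=(zq)^\ve c$, which gives \eqref{id1}. Put
$h=\si_4\si_3\si_2$. Then $\si_2\si_1h=\si_4\tau$, so that
$c^2\si_2\si_1h\,u=c\,\si_2\,(c\tau u)$. Furthermore, $\si_2h=h\si_3$, $\si_3h=h\si_4$ and
$c\,h\,u=z\,\si_2\si_1$. Hence
\[
\ve\,c^2\si_2^\ve\si_3^\ve\,h\,u=\ve z\,c\,\si_2\si_1^{1+\ve}\si_2^\ve.
\]
For $\ve=-1$ this is $-zc=c\,\si_2f_-$. For $\ve=1$ it is
$z\,(c+t\,c\si_2+tq\,c\si_2\si_1)=c\,\si_2f_+$. This proves \eqref{id2}, and \eqref{id3} is
its mirror image. \qed

Let $A=(A_1,\dots,A_j)$ be a sequence of disjoint two-element subsets of $\{1,\dots,a\}$.
Let $w_A\in\Sym_a$ take each $A_s$ to $\{2s-1,2s\}$ and the remaining points to
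$\{2j+1,\dots,a\}$, preserving the order within each of these sets. Put $c_A=c^jT_{w_A}$ and
$u_A=T_{w_A}^*u^j$. Call $A$ {\it standard\/} if $\min A_1<\dots<\min A_j$. A Brauer
diagram $d$ from $a$ points to $b$ points is the same as a triple $(A,w,B)$, where the
standard sequences $A$ and $B$ list the horizontal edges in the two rows and the permutation
$w$ describes the vertical edges. We set
\[
x_d=u_B\,T_w\,c_A:a\to b.
\]

\begin{prop}\label{prop:span}
The morphisms $x_d$ span $\Hom(a,b)$ in $\Br^\ve(z,q)$.
\end{prop}

\Proof The algebra $\Hc_l$ is generated by $1,\si_2,\tau$ as a bimodule over
$\Hc_2\ot\Hc_{l-2}$ (the elements which do not exist for small $l$ are omitted). By
\eqref{R1} and \eqref{R3},
\[
c\,\Hc_l\,u\subseteq\Hc_{l-2}+\Hc_{l-2}\,uc\,\Hc_{l-2}.
\]
By induction on the number of pairs in which a cap stands to the left of a cup, every word
in the generators lies in $\sum\Hc_b\,u^ic^j\,\Hc_a$. The $w_A$ are the minimal coset
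representatives for $(\Sym_2)^j\times\Sym_{a-2j}$. Hence $\Hom(a,b)$ is spanned by the
$u_BT_wc_A$ with arbitrary sequences $A$ and $B$.

Suppose that $\min A_s>\min A_{s+1}$. Write $T_{w_A}=T_{w'}T_{w''}$, where $w'$ permutes
$2s-1,\dots,2s+2$ and $w''$ is increasing on $A_s\cup A_{s+1}$. Up to a shift of indices,
$T_{w'}$ is one of $\si_2\si_1$, $\si_2\si_1\si_3$, $\tau$. The relation $c^2r_\ve=0$
expresses each of $c^2\si_2\si_1$, $c^2\si_2\si_1\si_3$, $c^2\tau$ as a linear combination
of $c^2$, $c^2\si_2$, $c^2\si_2\si_3$. This is Lemma~\ref{lem:four}(ii) for $\ve=1$, and it
follows from $c^2\tau=-c^2$ for $\ve=-1$. So $c_A$ is a linear combination of morphisms
$c_{A'}$ such that either $w_{A'}$ is shorter than $w_A$, or it has the same length and $A'$
is obtained by interchanging $A_s$ and $A_{s+1}$. By induction on the length, and then on the
number of inversions of the sequence of minima, we may take $A$ to be standard. The mirror
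argument applies to $B$. \qed

\section{Tensor representations}\label{sec:rep}

In this section $q$ is first regarded as a variable. The definitions of the previous
section, as well as Lemmas~\ref{lem:four}(i), (ii) and \ref{lem:five} and
Proposition~\ref{prop:span}, are valid over the ring $\Lambda=\C[q^{\pm1},z^{\pm1},t^{-1}]$
in case (W). They are valid over $\Lambda=\C[q^{\pm1},t^{-1}]$ in cases (L) and (P), where
$z=\pm\sqrt{-1}\,\qin$ and $z=\pm1$, respectively.

We use the ordered set of indices
\[
I=\{1<\dots<n\}\quad\text{if}\quad\ve=1,\qquad
I=\{1<2<\cdots<\bar2<\bar1\}\quad\text{if}\quad\ve=-1.
\]
The second set is infinite, and every unbarred index precedes every barred one. Let
$V^{\ot a}$ be the space of sums
$\sum\xi_{i_1\dots i_a}v_{i_1}\ot\dots\ot v_{i_a}$ whose coefficients lie in $\C((q))$ and
tend to zero $q$-adically. We abbreviate $v_{i_1}\ot\dots\ot v_{i_a}$ to $[i_1\dots i_a]$.
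Put $q_i=q$ for unbarred $i$ and $q_i=-\qin$ for barred $i$. Put $p_{ij}=-1$ if both $i$ and
$j$ are barred, and $p_{ij}=1$ otherwise. The standard Hecke $R$-matrix of the general linear
quantum supergroup is
\begin{equation}\label{Rm}
\cR\,[ii]=q_i\,[ii],\qquad \cR\,[ij]=p_{ij}[ji],\qquad
\cR\,[ji]=p_{ij}[ij]+t\,[ji]\qquad(i<j).
\end{equation}
This is a symmetric matrix. With $\si_i=\cR_{i,i+1}$, the continuous linear maps between the
spaces $V^{\ot a}$ form a Hecke tower.

For $\ve=1$ set $z=q^n$ and
\begin{equation}\label{cuplus}
c\,[kk]=1,\qquad u=z^{-1}\sum_{k=1}^nq^{2k-1}\,[kk].
\end{equation}
For $\ve=-1$ set
\begin{equation}\label{cuminus}
c\,[k\bar k]=1,\quad c\,[\bar kk]=q,\qquad
u=-z\sum_{k=1}^\infty q^{2k-1}\big([k\bar k]+\be\,[\bar kk]\big).
\end{equation}
In both cases $c$ vanishes on all other basis vectors. Up to reversing the order of the
tensor factors and of the indices, \eqref{cuplus} is the representation of \cite{mo}.

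\begin{thm}\label{thm:rep}
These formulas define a representation of $\Br^+(q^n,q)$, and representations of
$\Br^-(z,q)$ in both cases {\rm(L)} and {\rm(P)}.
\end{thm}

\Proof The first two relations in \eqref{R1} are immediate. Let $i'=i$ if $\ve=1$, and let
$i\mapsto i'$ interchange $k$ and $\bar k$ if $\ve=-1$. Denote by $D_i$ the product of
$c\,[i'i]$ and the coefficient of $[i'i]$ in $u$. Using $z^2q\be=-1$ in the case $\ve=-1$, we
get
\[
D_k=z^{-1}q^{2k-1},\qquad D_{\bar k}=-z\,q^{2k-1}.
\]
By \eqref{Rm},
\[
c\,u=\sum_iD_i,\qquad c\,\si_2\,u\,v_j=\Big(q_jD_j+t\sum_{i>j}D_i\Big)v_j.
\]
Since $tq^{2k-1}=q^{2k}-q^{2k-2}$, the sums telescope, to $\de$ and $z\,v_j$ respectively.
This proves \eqref{R1}.

Consider \eqref{R2} for $\ve=1$. If $i<j$ then $\tau[iijj]=[jjii]$. So $u^2$ is a linear
combination of the vectors $[iiii]$ and $(1+\tau)[iijj]$, and $r_+^*u^2=0$ by the mirror
image of Lemma~\ref{lem:four}(i). The relation $c^2r_+=0$ follows in the same way by
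transposition.

Now let $\ve=-1$. Take any functional $g$ which vanishes on the basis vectors except for
$g[k\bar k]=a_k$ and $g[\bar kk]=\al\,a_k$, where $\al\in\{q,-\qin\}$. Then $g\cR=\al g$. We
claim that $G=g\ot g$ satisfies $G\tau=-G$. This gives $c^2\tau=-c^2$ and, as $\cR$ is
symmetric, $\tau u^2=-u^2$.

Both $G$ and $G\tau$ are eigenvectors of $\si_1$ and $\si_3$ with the eigenvalue $\al$. It is
therefore enough to compare them on the vectors $[i_1i_2i_3i_4]$ with $i_1\leq i_2$ and
$i_3\leq i_4$. Both vanish unless the indices are a permutation of $k,l,\bar l,\bar k$ for
some $k\leq l$. Let $k=l$. Both vanish on $[kk\bar k\bar k]$ and $[\bar k\bar kkk]$, because
$\si_1$ and $\si_3$ have different eigenvalues there, while
\[
\tau\,[k\bar kk\bar k]=-[k\bar kk\bar k]+t\,[\bar k\bar kkk].
\]
Let $k<l$, and rename $k,l,\bar l,\bar k$ as $1,2,3,4$. Modulo the basis vectors on which $G$
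vanishes, \eqref{Rm} gives
\[
\begin{array}{lll}
\tau[1234]\equiv0,\quad&\tau[1423]\equiv-[2314],\quad&\tau[2413]\equiv t[1423]-t[2314],\\[2pt]
\tau[1324]\equiv0,&\tau[2314]\equiv-[1423],&\tau[3412]\equiv t[3214]-t[1432].
\end{array}
\]
As $G[1423]=G[2314]=a_ka_l$ and $G[3214]=G[1432]=\al\,a_ka_l$, the claim follows.

It remains to prove \eqref{R3}. Let $\xi=\sum\xi_{ij}[ij]$ lie in the image of
$c\tau u-f_\ve$. We have $\si_1c\tau u=c\tau\si_1u=\be\,c\tau u$ and $\si_1f_\ve=\be f_\ve$,
so $\cR\,\xi=\be\xi$. By \eqref{id2}, $c\,\si_2(\xi\ot v_j)=0$ for all $j$. For $i\ne j$ the
coefficient of $v_i$ in this vector is $p_{ij}\,c[j'j]\,\xi_{j'i}$. Hence only the
coefficients $\xi_{i'i}$ can be nonzero. The coefficient of $v_j$ gives
\[
q_j\eta_j+t\sum_{i>j}\eta_i=0,\qquad\text{where}\quad\eta_i=c[i'i]\,\xi_{i'i}.
\]
By descending induction, $\eta_i=0$ for all $i$ if $\ve=1$, and for all barred $i$ if
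$\ve=-1$. In the latter case $\xi$ is a combination of the vectors $[\bar kk]$, which is an
eigenvector of $\cR$ only if it is zero. Thus $\xi=0$. \qed

\begin{thm}\label{thm:basis}
For every complex $q$ with $q^4\ne1$ and every admissible pair $(\ve,z)$, the morphisms $x_d$
form a basis of $\Hom(a,b)$ in $\Br^\ve(z,q)$. The representations \eqref{cuminus} are
faithful over $\C(q)$.
\end{thm}

\Proof In the above representations the matrix entries of $x_d$ are Laurent polynomials in
$q$, because $\Hc_l$ only permutes the indices of a basis vector. At $q=1$ the matrix $\cR$
becomes a signed transposition, while the nonzero entries of $c$ and $u$ remain nonzero. If
$\ve=1$, take $n\geq(a+b)/2$. Number the edges of a diagram $d$. Label the ends of the $k$-th
edge by $k,k$ if it is vertical and by $k,k'$ if it is horizontal. This labelling selects a
matrix entry, and that entry of $x_{d'}$ is nonzero at $q=1$ if and only if $d'=d$. Hence the
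images of the $x_d$ are linearly independent over $\C(q)$.

For $\ve=-1$ this shows that the $x_d$ are linearly independent over $\Lambda$. The same holds
for $\ve=1$, since an element of $\Lambda$ which vanishes at $z=q^n$ for all large $n$ is zero.
By Proposition~\ref{prop:span} they form a $\Lambda$-basis, and this remains true after
specialization of the parameters. \qed

In any Hecke tower with a cap we define the {\it bending maps\/}, for $b\geq1$, by
\begin{equation}\label{bend}
\partial_\pm:\Hom(a,b)\to\Hom(a+1,b-1),\qquad
\partial_\pm x=c\,\si_2^{\pm1}\cdots\si_b^{\pm1}\,(x\ot1).
\end{equation}

\begin{cor}\label{cor:bend}
The maps $\partial_\ve$ are bijective in $\Br^\ve(z,q)$.
\end{cor}

\Proof Put $U_a=\si_a^{-\ve}\cdots\si_1^{-\ve}\,\si_{a+1}\cdots\si_2\,u:a\to a+2$. We claim
that
\begin{equation}\label{nat}
(x\ot1\ot1)\,U_a=\ve^{(a-b)/2}\,U_b\,x\qquad\text{for all}\quad x:a\to b.
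\end{equation}
Since $U_{a+1}=\si_{a+1}^{-\ve}\si_{a+2}\,(U_a\ot1)$, this property passes from $x$ to
$x\ot1$. So it suffices to check it on the generators. For $x=\si_i$ it follows from the braid
relations, and for $x=u$ it is the second relation in \eqref{R2}. For $x=c$ it says that
$c\,\si_2^{-\ve}\si_1^{-\ve}\si_3\si_2\,u=\ve\,uc$. This is \eqref{R3}; for $\ve=1$ use
\[
\si_2^{-1}\si_1^{-1}\si_3\si_2=\tau-t\,\si_1\si_3\si_2-t\,\si_3\si_2\si_3^{-1}.
\]
Now \eqref{nat} gives
\[
(\partial_\ve x\ot1)\,U_a=\pm\,c\,\si_1^{-\ve}\si_{b+1}\cdots\si_2\,u\,x
=\pm\,q^{-\ve}z\,\si_{b-1}\cdots\si_1\,x.
\]
Hence $\partial_\ve$ is injective, and it is bijective by Theorem~\ref{thm:basis}. \qed

\section{Classification}\label{sec:class}

\begin{thm}\label{thm:class}
Let $q^4\ne1$. The categories $\Br^\ve(z,q)$ of the three families \eqref{three} are quantum
Brauer categories. Conversely, after replacing $q$ by $-\qin$ if necessary, every quantum Brauer
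category is isomorphic to one of them. The sign $\ve$ and the number $z^2$ are determined by the
category.
\end{thm}

\Proof The first statement follows from Theorem~\ref{thm:basis}. Take a quantum Brauer category
and normalize it as in \eqref{R1}. By Definition~\ref{def:qbc}(i), the spaces $\End(2)$,
$\Hom(3,1)$ and $\Hom(1,3)$ have the respective bases
\[
\{1,\ \si_1,\ uc\},\qquad\{c\si_2,\ c\si_2\si_1,\ c\},\qquad\{\si_2u,\ \si_1\si_2u,\ u\}.
\]
Hence the maps $x\mapsto c\,\si_2\,x$ and $x\mapsto x\,\si_2\,u$ are injective on $\End(2)$.

Since $\dim\Hom(4,0)=3$, Lemma~\ref{lem:four}(iii) gives $c^2r_\ve=0$ for some $\ve$. By
\eqref{id1} we have $\be z=\ve(zq)^\ve$, so the pair $(\ve,z)$ is admissible. By \eqref{id2} we
have $c\tau u=f_\ve$.

The mirror argument gives $r_{\ve'}^*u^2=0$ for some $\ve'$, with $\be=q$ if $\ve'=1$. By
\eqref{id3}, $c\tau u=f_{\ve'}$. As $f_+\ne f_-$, we get $\ve'=\ve$. Thus all the relations of
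$\Br^\ve(z,q)$ hold. The resulting functor from $\Br^\ve(z,q)$ is surjective on morphisms by
Definition~\ref{def:qbc}(i), and it is bijective by Theorem~\ref{thm:basis}.

Finally, $c$ and $u$ are unique up to scalars, $z^2$ is the ratio of $c\si_2u$ and
$c\si_2^{-1}u$, and $\ve=-1$ if and only if $c\tau u=-uc$. \qed

The theorem lets us recognize the examples in the literature; these identifications are not used
below. The family (W) is the $q$-Brauer category of \cite{st,sss}. In the periplectic $q$-Brauer
category of \cite{agg,rs} the cap and the cup have different eigenvalues, so it belongs to (P).
Liu's planar algebra~\cite{liu}, defined over $\C(q)$, has the loop value
$\sqrt{-1}\,(q+\qin)/t$, which corresponds to $z=\sqrt{-1}\,\qin$. His dimension formula shows
that the unit object does not occur in the fourth $q$-symmetric power of the generating object.
This excludes $\ve=1$, so it belongs to (L).

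\section{Module categories over quantum groups}\label{sec:mod}

Let $\OS(z,q)$ be the framed HOMFLYPT category~\cite{tu,bru}. It is the ribbon category generated
by an object $V$ of dimension $\de$ whose braiding $\si$ satisfies $\si^2=t\si+1$, the partial
traces of $\si^{\pm1}$ being $z^{\pm1}$. Let $\Mc$ be any linear right module category over
$\OS(z,q)$. We write the action as juxtaposition. For each object $m$ of $\Mc$ the objects $mV^a$
form a Hecke tower. Put $d_l=\dim\End(mV^l)$.

Suppose that there is an isomorphism $K:mV\to mV^*$. Using $\ev:V^*V\to{\bf1}$ and
$\coev:{\bf1}\to V^*V$, define
\[
c=(1\ot\ev)(K\ot1),\qquad u=(K^{-1}\ot1)(1\ot\coev).
\]
As $K$ commutes with $\si_2$, we have $cu=\de$ and $c\,\si_2^{\pm1}u=z^{\pm1}$.

The bending maps \eqref{bend} are bijective in this tower. Indeed, naturality of the braiding
gives $\partial_\pm x=(1\ot\ev)(x'\ot1)$, where $x':mV^a\to mV^{b-1}V^*$ is $Kx$ followed by an
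invertible braiding. The map $x'\mapsto(1\ot\ev)(x'\ot1)$ is the adjunction isomorphism. In
particular, $\dim\Hom(mV^a,mV^b)$ depends only on $a+b$.

\begin{thm}\label{thm:local}
Suppose that $mV\cong mV^*$, $d_1=1$ and $d_2\leq3$. Then, after replacing $q$ by $-\qin$ if
necessary, $c^2r_\ve=0$ for some $\ve$. For any such $\ve$ the pair $(\ve,z)$ is admissible, and
$c$ and $u$ satisfy all the relations of $\Br^\ve(z,q)$.
\end{thm}

\Proof The spaces $\Hom(mV^2,m)$ and $\Hom(m,mV^2)$ are one-dimensional, so we may assume
\eqref{R1}. Since $\dim\Hom(mV^4,m)\leq3$, Lemma~\ref{lem:four}(iii) provides $\ve$. The pair
$(\ve,z)$ is admissible by \eqref{id1}. By \eqref{id2}, $\partial_+(c\tau u-f_\ve)=0$, which
proves \eqref{R3}. Then \eqref{id3} gives $\partial_+(r_\ve^*u^2)=0$, so $r_\ve^*u^2=0$. \qed

\begin{thm}\label{thm:min}
Suppose that $q$ is not a root of unity and $z\notin\pm q^{\Z}$. Let $m\ne0$ be an object with
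$mV\cong mV^*$. Then $d_l\geq(2l-1)!!$ for all $l$.

If equality holds for one value $l\geq2$, then, after replacing $q$ by $-\qin$ if necessary, the
tower of the objects $mV^a$ contains a category $\Br^\ve(z,q)$ of the family {\rm(W)} or
{\rm(L)}. If equality holds for all $l$, then the algebras $\End(mV^l)$ are those of this
category.
\end{thm}

\Proof Let $\Tr$ denote the partial trace over the last strand. The Markov trace on $\Hc_{k+1}$ is
the iterated partial trace. Its weight at a partition $\la$ is
\[
\prod_{(i,j)\in\la}\frac{zq^{j-i}-z^{-1}q^{i-j}}{q^{h(i,j)}-q^{-h(i,j)}},
\]
where $h(i,j)$ is the hook length; see \cite{w1}. These weights are nonzero, so the trace is
nondegenerate. Hence the map $h'\mapsto\Tr(\,\cdot\,h')$ from $\Hc_{k+1}$ to
$\Hom_{\Hc_k}(\Hc_{k+1},\Hc_k)$ is injective, and it is bijective by comparing dimensions. So, for
a basis $h_0,\dots,h_k$ of the left $\Hc_k$-module $\Hc_{k+1}$, there are elements $h'_j$ with
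$\Tr(h_ih'_j)=\de_{ij}$. For any morphisms $y_i:mV^k\to m$ we then have
\[
\Tr\Big(\sum_i(y_i\ot1)\,h_i\,h'_j\Big)=y_j.
\]
It follows that the map
\[
\Hom(mV^k,m)^{\oplus(k+1)}\to\Hom(mV^{k+2},m),\qquad
(y_i)\mapsto\partial_+\Big(\sum_i(y_i\ot1)\,h_i\Big)
\]
is injective. Taking $k=2l-2$ we get $d_l\geq(2l-1)\,d_{l-1}$. Taking all $y_i$ in
$c^{l-1}\Hc_{2l-2}$ we also get, by induction,
\begin{equation}\label{low}
\dim c^l\,\Hc_{2l}\geq(2l-1)!!.
\end{equation}

If $d_l=(2l-1)!!$ for some $l\geq2$, then $d_1=1$ and $d_2=3$. Theorem~\ref{thm:local} gives a
functor from $\Br^\ve(z,q)$, and the family (P) is excluded because $z^2\ne1$. By \eqref{low} the
functor is injective on $\Hom(2l,0)$ for all $l$. It commutes with $\partial_\ve$, so it is
faithful by Corollary~\ref{cor:bend}. The last statement follows by comparing dimensions. \qed

Now let $n\geq2$ and $z=q^n$. Suppose that either $q$ is not a root of unity, in which case we put
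$k=\infty$, or $q^2$ is a primitive root of unity of order $n+k$ with $k\geq2$. Let $\Cc$ be the
category of finite-dimensional $\U_q(\gl_n)$-modules of type one in the first case, and the
semisimplified category of tilting modules in the second.

We need the following standard facts; see \cite{w1,bru}. The category $\Cc$ is semisimple. Its
simple objects $V_\la$ are labelled by the dominant weights $\la\in\Z^n$ with $\la_1-\la_n\leq k$,
and they have nonzero dimensions. Tensoring with $V$ or $V_{(1,1)}$ is given by the Pieri rule,
with the weights outside this set omitted. There is a full monoidal functor $\OS(q^n,q)\to\Cc$,
and every simple object is a summand of an object in its image.

Let $\Omega$ be one of the two sets
\[
\Omega_O=\{\la\mid\text{all }\la_i\text{ are even}\},\qquad
\Omega_{Sp}=\{\la\mid\la_{2i-1}=\la_{2i}\text{ for all }i\}\quad(n\text{ even}).
\]
Classically these are the highest weights of the $GL(n)$-modules which contain an invariant vector
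of $O(n)$ or $Sp(n)$.

\begin{thm}\label{thm:rec}
Up to equivalence, there is at most one semisimple module category $\Mc$ over $\Cc$ which is
generated by a simple object $m$ such that $\dim\Hom(mV_\la,m)$ equals $1$ for $\la\in\Omega$ and
$0$ otherwise. Its full subcategory on the objects $mV^a$ is a quotient of $\Br^+(q^n,q)$ for
$\Omega_O$, and of $\Br^+(q^n,-\qin)$ for $\Omega_{Sp}$.
\end{thm}

\Proof The hypothesis shows that $mV$ and $mV^*$ are simple and that
$\Hom(mV,mV^*)\cong\Hom(mV^2,m)\ne0$. Hence $mV\cong mV^*$. The eigenvalue of $\si_1$ on $c$ is $q$
for $\Omega_O$ and $-\qin$ for $\Omega_{Sp}$. As a right $\Hc_a$-module,
\[
\Hom(mV^a,m)\cong\bigoplus_{\la\in\Omega,\ \la\,\vdash a}D_\la,\qquad D_\la=\Hom(V^a,V_\la),
\]
where the $D_\la$ are simple and pairwise non-isomorphic. For $a=4$ only $(2,2)$ and one of $(4)$,
$(1^4)$ can occur, so $d_2\leq3$. None of these weights occurs in $V_{(2)}\ot V_{(1,1)}$. Hence
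$\si_1$ and $\si_3$ have no joint eigenvector with different eigenvalues in $\Hom(mV^4,m)$, and so
$c^2r_+=0$. Theorem~\ref{thm:local} now gives a functor $\Phi$ from the stated category $\Br^+$.

We show by induction on $l$ that $\Hom(mV^{2l},m)=c^l\Hc_{2l}$. Let $\la\in\Omega$ be a partition
of $2l>0$ which labels a simple object. For $\Omega_O$, remove two boxes in turn from the lowest of
the longest rows. For $\Omega_{Sp}$, remove one box from that row and then one from the row above
it. We obtain partitions $\la\supset\nu\supset\mu$ with $\mu\in\Omega$. Both $\nu$ and $\mu$ label
simple objects since $k\geq2$. Moreover, $\la$ is the only element of $\Omega$ obtained by adding a
box to $\nu$.

Let $y:mV^{2l-2}\to m$ be the composite of a projection onto $mV_\mu$ and a nonzero morphism
$y_0:mV_\mu\to m$. By induction, $y\in c^{l-1}\Hc_{2l-2}$. Let $\pi\in\Hc_{2l-1}$ act on $V^{2l-1}$
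as the projection onto the $V_\nu$-isotypic component, and let $\pi_0$ be the corresponding
projection in $V_\mu\ot V$. The partial trace of $(y_0\ot1)\pi_0$ is
$(\dim V_\nu/\dim V_\mu)\,y_0\ne0$. Hence $(y\ot1)\pi\ne0$, and $\partial_+\big((y\ot1)\pi\big)$ is
a nonzero element of $c^l\Hc_{2l}$ fixed by $\pi$. By the choice of $\nu$ it lies in $D_\la$. Thus
$D_\la\subseteq c^l\Hc_{2l}$, which completes the induction.

By Corollary~\ref{cor:bend} it follows that $\Phi$ is full. Since $\Mc$ is semisimple, a morphism
$x:a\to b$ is in the kernel of $\Phi$ if and only if $(\partial_+^{\,b}x)\,y=0$ in $\Br^+$ for all
$y:0\to a+b$. This condition does not involve $\Mc$, so the Hecke tower of the objects $mV^a$ is
uniquely determined.

Using the braiding and $K$, we see that $mX\cong mV^a$ for any word $X$ of length $a$ in $V$ and
$V^*$. So $\Mc$ is the completion of this tower under direct sums and summands. This determines
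$\Mc$ together with the functor $-\ot V$ and the natural transformation $\si$. The functor
$-\ot V^*$ is its adjoint, and hence is unique up to a unique isomorphism. The category $\OS(z,q)$
is generated by $\si$, the unit and counit of this adjunction, and the inverse of the mate of $\si$
\cite[Theorem~1.1]{bru}. Therefore the action of $\OS(q^n,q)$, and with it the action of $\Cc$, is
determined up to isomorphism. \qed

The theorem asserts uniqueness only. For constructions of such module categories see
\cite{w2,w3,sss}.

\section{The algebra $\B_l(z,q)$}\label{sec:alg}

We recall the definition from \cite[Definition~2.3]{mo}, numbering the strands in the opposite
order. The algebra $\B_l(z,q)$ is generated by $\Hc_l$ and an element $e$ subject to
\begin{equation}\label{mol1}
e^2=\de\,e,\qquad\si_1e=e\si_1=q\,e,\qquad e\si_2e=z\,e,\qquad\si_ie=e\si_i\quad(i\geq3)
\end{equation}
and, for $l\geq4$,
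\begin{equation}\label{mol2}
eXe\,Y=Y\,eXe,\qquad X=zq\,\tau^{-1}+z^{-1}\qin\tau,\qquad Y=q\,\tau^{-1}+\qin\tau.
\end{equation}
Put $\rho=\si_2\si_3\si_1^{-1}\si_2^{-1}$ and $E=e\rho\,e$. After rescaling the generators, Wenzl's
algebra \cite[Section~3.1]{w2} is defined by \eqref{mol1} and the relations $E\rho=E=\rho E$, which
can be written as
\begin{equation}\label{wen}
E\,r_+=0,\qquad r_+^*E=0.
\end{equation}
It has dimension $(2l-1)!!$; see \cite[Theorem~3.8]{w2} and \cite{ng}. For $l\leq3$ the two
definitions are the same.

\begin{thm}\label{thm:molev}
Let $q^8\ne1$ and $l\geq4$. If $z^2q^2\ne-1$, then $\B_l(z,q)$ coincides with Wenzl's algebra and
has dimension $(2l-1)!!$. If $z^2q^2=-1$, then \eqref{mol2} follows from \eqref{mol1} and
$\B_l(z,q)$ is infinite-dimensional.
\end{thm}

\Proof We work in the algebra defined by \eqref{mol1}. In $\Hc_4$ we have
\[
\rho=\tau-t\,\si_2\si_1\si_3-t\,\si_3^{-1}\si_2\si_3
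=\tau^{-1}+t\,\si_1^{-1}\si_2^{-1}\si_1^{-1}+t\,\si_3\si_1^{-1}\si_2^{-1}.
\]
Since $e\si_2^{-1}e=z^{-1}e$, we obtain the abstract form of two identities of \cite{mo}:
\begin{equation}\label{ete}
e\,\tau^{\pm1}e=E\pm t\,(zq)^{\pm1}(\si_3+\qin)\,e.
\end{equation}
Consequently
\begin{equation}\label{exe}
eXe=(zq+z^{-1}\qin)\,E.
\end{equation}
By \eqref{ete}, $E$ is fixed by the anti-automorphism which fixes $e$ and the $\si_i$. Also,
multiplication by $\si_1$ or $\si_3$ on either side multiplies $E$ by $q$.

Let $x$ be as in Lemma~\ref{lem:four} and suppose that $x\,r_+=0$. These conditions are invariant
under $\si_i\mapsto\si_i^{-1}$, $q\mapsto\qin$. So, together with the formula for $x\tau$ in
Lemma~\ref{lem:four}(ii), we have
$x\tau^{-1}=x-t\,x\si_2^{-1}-t\qin x\si_2^{-1}\si_3^{-1}$. Combining the two formulas gives
\begin{equation}\label{Yplus}
xY=(q^3+q^{-3})\,x.
\end{equation}
This and its mirror image show that \eqref{wen} implies \eqref{mol2}.

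Conversely, suppose that $z^2q^2\ne-1$ and that \eqref{mol2} holds. Then $EY=YE$ by \eqref{exe}.
Put $x=E\,r_+$. Lemma~\ref{lem:four}(i), applied to $E$ and to $E\tau^{-1}$, gives
$E\tau^{\pm1}r_+=-x$. Hence
\[
Yx=EY\,r_+=-(q+\qin)\,x,
\]
and the element $x'=(1+\tau)\,x$ satisfies the same equation. On the other hand,
$\si_1x=\si_3x=qx$, so the mirror images of Lemma~\ref{lem:four}(i) and \eqref{Yplus} give
$Yx'=(q^3+q^{-3})\,x'$. The difference of the two eigenvalues is
$(q+\qin)(q^2+q^{-2})\ne0$. Thus $x'=0$, that is,
\[
\si_1\si_3\si_2\,x=-\si_2^{-1}x.
\]
Multiply this by $e$ on the left. As $x$ is a right multiple of $e$, we get $q^2z\,x=-z^{-1}x$, and
so $x=0$. Applying the anti-automorphism we get $r_+^*E=0$ as well. This proves the first statement.

Finally, let $z^2q^2=-1$. Then $eXe=0$ by \eqref{exe}, and \eqref{mol2} is vacuous. Let $M$ be the
$\Hc_l$-module induced from the one-dimensional module $\C w$ over $\Hc_2\ot\Hc_{l-2}$ on which all
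the generators act by $q$. A linear functional $\psi$ on $M$ such that $\psi\si_i=q\psi$ for all
$i\ne2$ can be given arbitrary values on $w$, $\si_2w$ and $\tau w$, as these vectors correspond to
the three double cosets of $\Sym_2\times\Sym_{l-2}$. For any $\la\in\C$ take
\[
\psi(w)=\de,\qquad\psi(\si_2w)=z,\qquad\psi(\tau w)=\la,
\]
and let $e$ act on $M$ by $v\mapsto\psi(v)\,w$. Then \eqref{mol1} holds, and
$e\tau e\,w=\de\la\,w$. Here $\de\ne0$, because $z^2=-q^{-2}\ne1$. So every complex number is an
eigenvalue of $e\tau e$ in some representation, and the powers of $e\tau e$ are linearly
independent. \qed

When $z^2q^2=-1$, the assignment $e\mapsto uc$ maps $\B_l(z,q)$ to the endomorphism algebras of both
$\Br^+(z,q)$ and $\Br^-(z,q)$. For $z=q^n$ this happens when $q^{2n+2}=-1$. That condition includes
the root of unity attached to $SU(n)$ at the level $n+2$, the level of the conformal embedding in
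$SU\big(n(n+1)/2\big)$. We have not determined $\B_l(z,q)$ for $q^4=-1$, and the classification for
$q^2=-1$ also remains open.

\end{document}
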